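\documentclass[a4paper,11pt,reqno]{amsart}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Critical layers by convexity]{Water waves with multiple critical layers: interior dynamics by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ehrnstr\"om, Escher and Villari on the streamlines beneath small-amplitude water waves with multiple critical layers. The stream function is minimized along vertical segments, which leaves a periodic function of one variable. Its minima are the centers, its maxima are the saddle points, and its graph determines the cat's eyes.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the flow inside a steady periodic gravity wave near a depth where the current moves as fast as the wave. The chain of vortices that forms there has been known as a \emph{cat's-eye} pattern since Kelvin \cite{Kelvin}. For constant vorticity it was described for linear waves by Ehrnstr\"om and Villari \cite{EV}, and for exact waves by Wahl\'en \cite{Wahlen} and by Constantin, Strauss and Varvaruca \cite{CSV}. Affine vorticity functions allow any number of such \emph{critical layers}, as shown by Ehrnstr\"om, Escher and Wahl\'en \cite{EEW}; see \cite{Varholm} for a global theory.

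The first-order velocity field of the latter waves was analyzed by Ehrnstr\"om, Escher and Villari \cite{EEV}. Their main result (Theorem~5.2 in the arXiv version) is that a layer holds one vortex per period, unless a flat streamline lies at the critical level, in which case it holds two. The proof continues a local branch of the curve on which the horizontal velocity vanishes, and applies the Morse lemma to the Hessian at two families of critical points. In the case of two vortices, the signs of the eigenvalues must be traced through a formula for the slope of the curve.

Our aim is to reach the same conclusion without these steps. Near a critical level the stream function is, up to sign, convex in the vertical variable. The curve in question is its set of vertical minimum points, so it is global from the start. The types of the critical points then follow from the minimum value $h(X)$. The case of two vortices reduces to one observation: \emph{the stream function is constant on the flat streamline, so $h$ is largest where the curve crosses it}. We need no slope formula, no eigenvalues and no Morse lemma, and we obtain the whole vortex along with its center.

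The tools are classical. Eliminating a variable by minimization is an elementary form of Lyapunov--Schmidt reduction, and reading orbits off the graph of a potential is the usual treatment of the pendulum \cite{Arnold}. Vertical convexity or concavity of the stream function is used for constant vorticity in the appendix of \cite{CSV}, and a related study of level curves appears in \cite{CWW}. It is noted in \cite{EV} that symmetry can replace the Morse lemma at a center. The pattern with one vortex per period was recently established for two layers of constant vorticity in \cite{FMW}. None of these results is used below.

Section~\ref{sec:prel} introduces the velocity field and the terminology. Section~\ref{sec:portraits} contains the theorem, its proof and two complements.

\section{Preliminaries}\label{sec:prel}
Let $(X,Y)$ be coordinates travelling with the wave, with the bed at $Y=0$ and the undisturbed surface at $Y=1$. Fix $\alpha_0<-1$, and put $\theta_0:=\sqrt{|\alpha_0|}$ and $\theta_1:=\sqrt{|\alpha_0+1|}$. In \emph{wave class 1} of \cite{EEV} the particles move according to
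\begin{equation}\label{eq:system}
\begin{aligned}
\dot X&=U:=U_0(Y)+\varepsilon\cos(X)\,G'(Y),\\
\dot Y&=V:=\varepsilon\sin(X)\,G(Y),
\end{aligned}
\end{equation}
where $\varepsilon\neq0$ is the amplitude and
\[
U_0(Y):=a\sin(\theta_0(Y-1)+\lambda),\qquad G(Y):=\sin(\theta_1Y).
\]
The constants $a\neq0$ and $\lambda$ are fixed, and satisfy a bifurcation relation which plays no role here. All we use is that \emph{$U_0$ and $G$ are smooth and have only simple zeros}. We consider \eqref{eq:system} on all of $\R^2$. This matters only if $U_0(0)=0$, when part of the pattern described below lies beneath the bed.

The stream function
\begin{equation}\label{eq:H}
H(X,Y):=\int_0^YU_0(s)\,ds+\varepsilon\cos(X)\,G(Y)
\end{equation}
satisfies $(U,V)=(H_Y,-H_X)$, and so is constant along orbits.

The \emph{$\infty$-isocline} is the set $\{U=0\}$, and a \emph{critical point} is a zero of $(U,V)$. An isolated critical point is a \emph{center} if it has a neighbourhood in which all other orbits are closed curves around it. It is a \emph{saddle point} if exactly four other orbits tend to it, two in forward and two in backward time. Remark~\ref{rem:linear} shows that the points we find are centers and saddles in the linearized sense as well.

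\section{Hamiltonian reduction and phase-portrait analysis}\label{sec:portraits}
Throughout, $n$ ranges over $\Z$.

\begin{thm}[Wave class 1]\label{thm:main}
For all sufficiently small $\varepsilon\neq0$ the flow \eqref{eq:system} has the following properties.
\begin{itemize}
\item[i.] The horizontal lines on which $\sin(\theta_1Y)=0$ consist of streamlines, and they split the fluid into invariant layers.
\item[ii.] If $Y_*\in[0,1]$ and $U_0(Y_*)=0$, the $\infty$-isocline contains a smooth connected curve $\Gamma$ through all the points $(\pi/2+n\pi,Y_*)$. The critical points on $\Gamma$ are alternately centers and saddle points:
\begin{itemize}
\item[a)] if $\sin(\theta_1Y_*)\neq0$, they lie at $X=n\pi$, with centers for one parity of $n$ and saddle points for the other;
\item[b)] if $\sin(\theta_1Y_*)=0$, the centers lie at $X=n\pi$ and the saddle points at $X=\pi/2+n\pi$.
\end{itemize}
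Neighbouring saddle points are joined by two orbits which enclose a cat's eye, that is, a center together with a region of closed streamlines around it.
\end{itemize}
\end{thm}

The last sentence is a small addition to the statement in \cite{EEV}.

\begin{proof}
\emph{i)} Where $G=0$ we have $V=0$. Each such line is therefore a union of orbits, and by uniqueness no other orbit meets it.

\medskip
\emph{ii)} Changing the signs of $U_0$ and $G$ only reverses time, so we may assume $U_0'(Y_*)>0$. Choose a compact interval $I$ centered at $Y_*$ on which $U_0'>0$ and $G$ has no zero except possibly $Y_*$. The inequalities
\begin{equation}\label{eq:valley}
H_{YY}>0\ \text{ on }\R\times I,\qquad
\min_{\R\times\partial I}H>\max_{\R\times\{Y_*\}}H
\end{equation}
hold for $\varepsilon=0$, and hence, by periodicity and compactness, for small $\varepsilon$. As $U_0$ has finitely many zeros in $[0,1]$, one bound on $\varepsilon$ serves for all $Y_*$.

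By \eqref{eq:valley}, $H(X,\cdot)$ attains its minimum over $I$ at a single interior point $Y_\infty(X)$, and $U=H_Y$ is negative below this point and positive above it. Thus the graph $\Gamma$ of $Y_\infty$ is the whole $\infty$-isocline in $\R\times I$. It is smooth by the implicit function theorem, and it contains the points $(\pi/2+n\pi,Y_*)$ because $U$ vanishes there. Define the $2\pi$-periodic function
\[
h(X):=\min_{Y\in I}H(X,Y)=H(X,Y_\infty(X)).
\]
Since $H_Y=0$ on $\Gamma$,
\begin{equation}\label{eq:hprime}
h'(X)=-V(X,Y_\infty(X))=-\varepsilon\sin(X)\,G(Y_\infty(X)).
\end{equation}
So the critical points in $\R\times I$ are the points of $\Gamma$ over the zeros of $h'$.

\medskip
\emph{a) The case $G(Y_*)\neq0$.} Here $G$ has no zero in $I$. By \eqref{eq:hprime} the zeros of $h'$ are the points $n\pi$, and they are alternately maxima and minima of $h$.

\medskip
\emph{b) The case $G(Y_*)=0$.} Here $H$ is constant on the line $Y=Y_*$. The function $h$ is at most this constant, with equality exactly when $Y_\infty(X)=Y_*$, that is, when
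\[
U(X,Y_*)=\varepsilon G'(Y_*)\cos(X)=0.
\]
Hence $h$ attains its maximum precisely at the points $\pi/2+n\pi$. Between two of them $G(Y_\infty)\neq0$, so $h'$ vanishes only at $n\pi$, which must be a minimum.

\medskip
\emph{The streamlines.} In both cases $h$ strictly falls and then strictly rises between consecutive points where it equals $M:=\max h$. Let $c\leq M$. By \eqref{eq:valley}, $H>M$ on $\R\times\partial I$. By convexity, the equation $H(X,\cdot)=c$ therefore has in $I$ one root on each side of $Y_\infty(X)$ if $h(X)<c$, only the root $Y_\infty(X)$ if $h(X)=c$, and no root if $h(X)>c$. The upper and lower roots are continuous in $X$, by uniqueness and compactness. So the level set $\{H=c\}$ consists of two graphs over $\{h\leq c\}$, which meet exactly where $h=c$.

For $c<M$ these graphs form closed curves free of critical points, nested around the points of $\Gamma$ over the minima of $h$. They fill the rest of $\{H<M\}$, so those points are centers. For $c=M$ the two graphs bound these regions, and meet exactly over the maxima of $h$. The motion is rightward on the upper graph and leftward on the lower one. Each meeting point thus has two incoming and two outgoing orbits, and no others since $H$ is conserved. It is a saddle point.
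\end{proof}

\begin{remark}[Nondegeneracy]\label{rem:linear}
The linearization of \eqref{eq:system} has trace zero and determinant
\[
H_{XX}H_{YY}-H_{XY}^2=-\varepsilon\cos(X)\,G\,H_{YY}-\big(\varepsilon\sin(X)\,G'\big)^2.
\]
At the critical points over $n\pi$ only the first term is nonzero, and at those over $\pi/2+n\pi$ only the second. So the determinant vanishes at none of them. It is positive at the centers, which are local minima of $H$, and negative at the saddle points, which are not strict extrema. The centers are thus elliptic and the saddle points hyperbolic.
\end{remark}

\begin{remark}[Passing from b) to a)]
The same argument accounts for the merging of critical points described in \cite[Remark~5.3]{EEV}. Suppose that \eqref{eq:valley} holds and that $G$ has exactly one zero $Y_1$ in $I$, now allowed to differ from $Y_*$. Then $h$ is at most the constant $H(\cdot,Y_1)$, with equality exactly when
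\[
\cos(X)=\kappa:=-\frac{U_0(Y_1)}{\varepsilon G'(Y_1)}.
\]
By \eqref{eq:hprime}, the zeros of $h'$ are the solutions of this equation and the points $n\pi$. If $|\kappa|<1$, we get saddle points at $(\pm\arccos\kappa+2n\pi,\,Y_1)$ and centers over all $n\pi$. As $|\kappa|$ increases to $1$, the saddle points close in monotonically on every second center. For $|\kappa|\geq1$ only the zeros $n\pi$ remain, and the pattern is that of a), with degenerate saddle points when $|\kappa|=1$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Arnold}
V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, New York, 1989.

\bibitem{CWW}
R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Center manifolds without a phase space for quasilinear problems in elasticity, biology, and hydrodynamics}, arXiv:1907.04370.

\bibitem{CSV}
A.~Constantin, W.~Strauss, and E.~Varvaruca, \emph{Global bifurcation of steady gravity water waves with critical layers}, Acta Math., 217 (2016), pp.~195--262; arXiv:1407.0092.

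\bibitem{EEV}
M.~Ehrnstr\"om, J.~Escher, and G.~Villari, \emph{Steady water waves with multiple critical layers: interior dynamics}, J. Math. Fluid Mech., 14 (2012), pp.~407--419; arXiv:1004.5237.

\bibitem{EEW}
M.~Ehrnstr\"om, J.~Escher, and E.~Wahl\'en, \emph{Steady water waves with multiple critical layers}, SIAM J. Math. Anal., 43 (2011), pp.~1436--1456; arXiv:1004.5227.

\bibitem{EV}
M.~Ehrnstr\"om and G.~Villari, \emph{Linear water waves with vorticity: rotational features and particle paths}, J. Differential Equations, 244 (2008), pp.~1888--1909; arXiv:0712.0608.

\bibitem{FMW}
Y.~Fan, Y.~Mao, and Q.~Wang, \emph{Closed bifurcation loops for periodic gravity waves with two layers of constant vorticity}, arXiv:2611.35612.

\bibitem{Kelvin}
W.~Thomson (Lord Kelvin), \emph{On a disturbing infinity in Lord Rayleigh's solution for waves in a plane vortex stratum}, Nature, 23 (1880), pp.~45--46.

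\bibitem{Varholm}
K.~Varholm, \emph{Global bifurcation of waves with multiple critical layers}, arXiv:1907.05736.

\bibitem{Wahlen}
E.~Wahl\'en, \emph{Steady water waves with a critical layer}, J. Differential Equations, 246 (2009), pp.~2468--2483.

\end{thebibliography}

\end{document}
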